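# Minimizers with a singular convex potential: the size of the singular set, strict physicality in three dimensions, and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evans, Kneuss and Tran proved that minimizers of $\int F(u,Du)+f(u)$ are regular off a null set when $F$ is quasiconvex and the convex function $f$ blows up at the boundary of a convex set. Under the same hypotheses, we show that the singular set has dimension at most $n-\delta$, with $\delta>0$ independent of $f$. For uniformly convex $F$ we obtain the bound $n-2$ with no further condition on $f$. For quadratic $F$ with ellipticity ratio below $(n/(n-2))^2$ we prove full regularity. This gives interior strict physicality in the three-dimensional Ball–Majumdar model for $-4/3<(L_2+L_3)/L_1<12$. An example shows that full regularity fails for general quadratic $F$ in dimension three.

## 1. Introduction

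Let $U\subset\mathbb R^n$ be open, $n\ge2$, and let $K\subset\mathbb R^k$ be bounded, open and convex. We study
$$I[u]=\int F(u,Du)+f(u)\,dx$$
under the hypotheses of [EKT].

**(H1)** $f\ge0$ is smooth and convex on $K$, tends to $\infty$ at $\partial K$, and equals $\infty$ off $K$.

**(H2)** $F_{PP}$ exists and is continuous (this is implicit in [EKT]). There are $\gamma,\Lambda>0$ such that, for $z,z'\in\overline K$, all $P$, all balls $B$ and all $\varphi\in C^1_c(B;\mathbb R^k)$,
$$|F_{PP}|\le\Lambda,\qquad \gamma|P|^2\le F(z,P)+\Lambda,\qquad |F(z,P)-F(z',P)|\le\Lambda(1+|P|^2)|z-z'|,$$
$$\int_B F(z,P+D\varphi)-F(z,P)\ge\gamma\int_B|D\varphi|^2 .$$

Throughout, $u$ is a *local minimizer*: $u\in H^1_{loc}$, $f(u)\in L^1_{loc}$, and compactly supported $H^1$ perturbations do not lower the energy.

A point is *regular* if, near it, $Du$ is Hölder continuous and $u$ stays in a compact subset of $K$. The other points form the relatively closed *singular set* $\Sigma$. Write $(g)_{x,r}$ for the mean of $g$ over $B_r(x)$. The *contact set* is
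$$\mathcal C=\{x:\operatorname{dist}((u)_{x,r},\partial K)\to0\text{ as }r\to0\}\subset\Sigma .$$
Dimension means Hausdorff dimension.

### Best previous results

* Evans, Kneuss and Tran [EKT] proved $|\Sigma|=0$. For uniformly convex $F=F(P)$ they proved $\dim\Sigma\le n-2$, provided that either $f\ge c\operatorname{dist}(\cdot,\partial K)^{-2}$ or
$$C|y|^2+D^2f(z)(y,y)\ge c\,|Df(z)\cdot y|^2 .\tag{1}$$
* Without a singular potential, De Filippis, Kristensen, Mingione and Strong [DKMS] recently proved $\dim\Sigma<n$ for quasiconvex integrals, following [KM] for Lipschitz minimizers. Their growth and continuity hypotheses exclude $f$.
* Bauman and Phillips [BP] proved $\Sigma=\emptyset$ when $n=2$ and $F$ is coercive and quadratic in $P$, with coefficients depending on $z$.
* For the three-dimensional liquid crystal model of Theorem 4, $\Sigma=\emptyset$ when $L_2+L_3=0$ [BM]. Geng and Tong [GT] excluded contact when $f$ grows like a sufficiently large inverse power of the distance. They also excluded it in a given $V\Subset U$ when the anisotropy is below a threshold that is obtained by compactness and depends on $V$. For the logarithmic Ball–Majumdar potential and a given nonzero anisotropy, the best bound I know is $\dim\Sigma\le1$, from [EKT]. Liu and Xu [LX] obtain the same bound for the contact set of the gradient flow at almost every time.

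### New results

In Theorems 1–4, $f$ is any function satisfying (H1). No rate of blow-up is assumed.

**Theorem 1.** Assume (H2). There is $\delta=\delta(n,k,F,K)>0$, independent of $f$, such that $Du\in W^{\delta/2,2}_{loc}$ and
$$\dim\Sigma\le n-\delta,\qquad \dim\mathcal C\le n-\tfrac23 .$$

In Theorems 2–4, $F(z,P)=F_0(P)+h(z)$ with $h\in C^\infty(\mathbb R^k)$.

**Theorem 2.** Let $F_0\in C^2$ with $\gamma I\le D^2F_0\le\Lambda I$. Then $\dim\Sigma\le n-2$ and $\mathcal H^{n-2}(\mathcal C)=0$. Moreover, $\mathcal H^1(\Sigma)=0$ if $n=3$, and $\Sigma=\emptyset$ if $n=2$.

For a quadratic form $F_0$, put $Lv=\operatorname{div}DF_0(Dv)$. Define the symmetric matrix $A(\omega)$, $|\omega|=1$, by $A(\omega)z\cdot z=2F_0(z\otimes\omega)$.

**Theorem 3.** Let $n\ge3$, and let $F_0$ be a quadratic form with $0<\lambda_-I\le A(\omega)\le\lambda_+I$ and
$$\frac{\lambda_+}{\lambda_-}<\Big(\frac n{n-2}\Big)^2 .\tag{2}$$
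Then $\Sigma=\emptyset$ and $u\in C^\infty(U;K)$.

**Theorem 4.** Let $n=3$, and let $K$ be the set of symmetric traceless $3\times3$ matrices with all eigenvalues in $(-\frac13,\frac23)$. Let $L_1>0$ and
$$F_0(DQ)=\tfrac12\big(L_1|DQ|^2+L_2|\operatorname{div}Q|^2+L_3\,\partial_kQ_{ij}\partial_jQ_{ik}\big),\qquad a=\frac{L_2+L_3}{L_1}.$$
Let $Q$ be a local minimizer.

(a) If $-\frac43<a<12$, then $Q$ is smooth, and its eigenvalues are locally bounded away from $-\frac13$ and $\frac23$.

(b) If $a\ge12$, then $Q$ is continuous and $\mathcal H^1(\Sigma)=0$. At each singular point, $Q=e\otimes e-\frac13I$ for some unit vector $e$.

This covers the Ball–Majumdar bulk energy $T\psi(Q)-\kappa|Q|^2$: take $f=T\psi+\text{const}$ and $h=-\kappa|Q|^2$. I do not prove full regularity outside the range in (a), or with the cubic $L_4$ term. Some restriction on a general $F_0$ is necessary:

**Theorem 5.** For $n=3$ and $k=15$ there are a positive definite quadratic form $F(P)$, a set $K$, a potential $f$ and smooth data $\partial B_1\to K$ for which the unique minimizer has $\Sigma=\mathcal C=\{0\}$ and is not $C^1$. The potential satisfies (H1) and (1), and is comparable to $|\log\operatorname{dist}(\cdot,\partial K)|$ near $\partial K$. For every $n\ge3$ there are local minimizers of this type with $\dim\Sigma=n-3$.

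### Standard tools

We use Gehring's lemma, Campanato's criterion and linear elliptic theory as in [G], Frostman's lemma [M], and the following two facts.

* **Density** [M]. If $g\in L^1_{loc}$ and $0\le s\le n$, then $(|g|)_{x,r}=O(r^{s-n})$ as $r\to0$ for $\mathcal H^s$-a.e. $x$.
* **Hole filling** [G]. If $\phi\ge0$ is bounded and $\phi(s)\le C_0(\phi(t)-\phi(s))+a(t-s)^{-2}+b$ for $r/2\le s<t\le r$, then $\phi(r/2)\le C(C_0)(ar^{-2}+b)$.

## 2. The quasiconvex case

A constant is *structural* if it depends only on $n,k,F,K$. For $z,z'\in\overline K$, (H2) gives
$$|F|\le C(1+|P|^2),\quad |F_P|\le C(1+|P|),\quad |F_P(z,P)-F_P(z',P)|\le C(1+|P|)|z-z'|^{1/2}.\tag{3}$$
For the last bound, apply Taylor's formula to $F(z,\cdot)-F(z',\cdot)$ with an increment of length $(1+|P|)|z-z'|^{1/2}$.

Given $x$, put, for large $j$,
$$r_j=2^{-j},\quad m_j=(|Du|)_{x,r_j},\quad b_j=(|Df(u)|)_{x,r_j},\quad E(x,r)=\big(|Du-(Du)_{x,r}|^2\big)_{x,r}.$$
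A *cutoff for* $s<t$ is a function $\zeta\in C_c^\infty(B_t)$ with $0\le\zeta\le1$, $\zeta=1$ on $B_s$ and $|D\zeta|\le2/(t-s)$.

**Lemma 2.1.** $Df(u)\in L^1_{loc}$.

*Proof.* Fix $\overline B_\varepsilon(z_0)\subset K$, and let $M$ be the maximum of $f$ on this ball. Convexity and $f\ge0$ give
$$Df(z)\cdot(z-z_0)\ge\varepsilon|Df(z)|-M.$$
Let $v_t=u+t\zeta(z_0-u)$, with $\zeta$ a cutoff and $0<t<1$. Minimality, (H2) and (3) give $\int t^{-1}(f(u)-f(v_t))\le C$. By convexity the integrand is at least $-\zeta f(z_0)$. Fatou's lemma gives $\int\zeta\,Df(u)\cdot(u-z_0)\le C$. ∎

The next lemma does not use minimality.

**Lemma 2.2.** If $\sum_j r_jm_j(1+b_j)<\infty$, then $(u)_{x,r}$ converges to a point of $K$ as $r\to0$.

*Proof.* By Poincaré's inequality, $(u)_{x,r}\to z\in\overline K$. By Chebyshev's inequality, $u$ takes on $B_{r_j}(x)$ a value $z_j\in K$ with
$$|z_j-(u)_{x,r_j}|\le Cr_jm_j,\qquad |Df(z_j)|\le3b_j .$$
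Since $m_{j+1}\le2^nm_j$ and $b_{j+1}\le2^nb_j$, convexity gives
$$f(z_{j+1})-f(z_j)\le|Df(z_{j+1})|\,|z_{j+1}-z_j|\le Cr_jm_jb_j .$$
So $f(z_j)$ is bounded. Since $z_j\to z$, we have $z\in K$. ∎

**Lemma 2.3.** There are structural $p\in(2,3]$ and $C$ such that
$$(|Du|^p)_{x,r/2}\le C\big((1+|Du|^2)_{x,r}\big)^{p/2}\qquad\text{whenever }B_r(x)\Subset U.$$

*Proof.* Let $\zeta$ be a cutoff for $r/2\le s<t\le r$. Put $\bar u=\int\zeta u/\int\zeta$ and $v=u-\zeta(u-\bar u)$. Convexity and Jensen's inequality give
$$\int f(v)-f(u)\le\int\zeta\,(f(\bar u)-f(u))\le0 .$$
Also $\int_{B_r}|u-\bar u|^2\le C\int_{B_r}|u-(u)_{x,r}|^2$. Minimality therefore yields
$$\int_{B_s}|Du|^2\le C\int_{B_t\setminus B_s}|Du|^2+\frac C{(t-s)^2}\int_{B_r}|u-(u)_{x,r}|^2+Cr^n .$$
Apply hole filling, the Sobolev–Poincaré inequality and Gehring's lemma. ∎

Set $\beta=p-2$. The next lemma is a version of Evans's Caccioppoli inequality [E]. Affine comparison maps may leave $K$, so we allow general ones, and we keep the sign of the potential term.

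**Lemma 2.4.** Let $B_{2r}(y)\Subset U$, $B=B_r(y)$ and $z=(u)_{y,2r}$. Let $w\in H^1(B)$ with $f(w)\in L^1(B)$, let $P$ be a matrix, and let $\zeta$ be a cutoff for $r/2\le s<t\le r$. Then, with structural constants,
$$\begin{aligned}\int_{B_s}|D(u-w)|^2\le{}&C_0\int_{B_t\setminus B_s}|D(u-w)|^2+C\int_B\Big(\frac{|u-w|^2}{(t-s)^2}+|Dw-P|^2\Big)\\&+C\mathcal R+\frac2\gamma\int\zeta\,(f(w)-f(u)),\end{aligned}\tag{4}$$
where $\mathcal R=\int_B(1+|P|^2+|Du|^2)(|u-z|+|w-z|)$.

If $|P|^p+r^{-p}(|w-z|^p)_{y,r}\le M(1+|Du|^p)_{y,2r}$, then
$$\mathcal R\le C_M\,r^\beta\int_{B_{2r}(y)}(1+|Du|^p).\tag{5}$$

*Proof.* Put $\varphi=\zeta(u-w)$, $v=u-\varphi$ and
$$R=Dv-P=(1-\zeta)D(u-w)-(u-w)\otimes D\zeta+Dw-P .$$
The function $G(X)=F(z,P+X)-F(z,P)$ satisfies $|G(X+Y)-G(X)-G(Y)|\le\Lambda|X||Y|$. Quasiconvexity extends to $H^1_0$ by density, so
$$\gamma\int_{B_t}|D\varphi|^2\le\int_{B_t}G(D\varphi)\le\int_{B_t}F(z,Du)-F(z,Dv)+\Lambda|D\varphi||R| .$$
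By minimality, convexity of $f$ and (H2),
$$\int_{B_t}F(z,Du)-F(z,Dv)\le\int\zeta(f(w)-f(u))+\Lambda\int_{B_t}(1+|Du|^2)|u-z|+(1+|Dv|^2)|v-z| .$$
Since $K$ is bounded, the last integral is at most $C\mathcal R+C\int_{B_t}|R|^2$. Young's inequality gives (4).

For (5), use Poincaré's inequality in $L^p$ and the bound
$$ab^2\le Ca^\beta b^2\le Cr^\beta\big((a/r)^p+b^p\big),\qquad 0\le a\le\operatorname{diam}K,\ b\ge0.\qquad∎$$

The idea of gaining differentiability by summing Caccioppoli inequalities over positions and scales is due to [KM, DKMS]. We compare $u$ with its mollification, so that Jensen's inequality controls the potential after averaging over positions.

**Lemma 2.5.** $Du\in W^{\delta/2,2}_{loc}$ for a structural $\delta\in(0,1)$.

*Proof.* Fix $\eta\in C_c^\infty(U)$ and a radial mollifier $\rho\ge0$ supported in $B_1$. Write $g_r=\rho_r*g$. In this proof $C$ and $C_1$ are structural, while $O(\cdot)$ may depend on $u,f,\eta$. Choose $\sigma\in(\frac12,1)$ with $\sigma^n-C_0(1-\sigma^n)\ge\frac12$, and a cutoff $\zeta_0$ for $\sigma<1$.

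*Step 1: averaging over positions.* For small $r$ and $y\in\operatorname{supp}\eta$, apply (4) and (5) with
$$w=u_r,\quad P=(Du_r)_{y,r},\quad s=\sigma r,\quad t=r,\quad \zeta=\zeta_0((\cdot-y)/r).$$
Poincaré's inequality verifies the condition for (5), and gives $\int_B|Du_r-P|^2\le Cr^2\int_B|D^2u_r|^2$.

Multiply by $\eta^2(y)/|B_r|$ and integrate in $y$. The functions $|D(u-u_r)|^2$, $r^{-2}|u-u_r|^2$ and $r^2|D^2u_r|^2$ are bounded in $L^1_{loc}$. In their integrals we may therefore replace $\eta^2(y)$ by $\eta^2(x)$ at a cost $O(r)$.

The potential term becomes $\frac2\gamma\int\psi\,(f(u_r)-f(u))$, where
$$\psi(x)=|B_r|^{-1}\int\eta^2(y)\zeta_0((x-y)/r)\,dy$$
is nonnegative and Lipschitz uniformly in $r$. By Jensen's inequality,
$$\int\psi\,(f(u_r)-f(u))\le\int(\rho_r*\psi-\psi)f(u)=O(r).$$
Hence
$$\int\eta^2|D(u-u_r)|^2\le C\int\eta^2\big(r^{-2}|u-u_r|^2+r^2|D^2u_r|^2\big)+O(r^\beta).$$

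*Step 2: passing to frequencies.* Put $v=\eta u$ and
$$e(x)=v_r(x)-\eta(x) u_r(x)=\int\rho_r(y)(\eta(x-y)-\eta(x))u(x-y)\,dy .$$
Then $\|D^je\|_2=O(r^{2-j})$ for $j=0,1,2$. For $j=0$, add and subtract $u(x)$ and use $\eta_r-\eta=O(r^2)$. For $j=1$, differentiate under the integral. For $j=2$, put the second derivative on the kernel. It follows that
$$\|D(v-v_r)\|_2^2\le C\big(r^{-2}\|v-v_r\|_2^2+r^2\|D^2v_r\|_2^2\big)+O(r^\beta).$$

The Fourier multiplier $m$ of $\rho$ is a Schwartz function with $|1-m(\xi)|\le C\min(1,|\xi|^2)$, and $|1-m(\xi)|\ge c>0$ for $|\xi|\ge1$. So the finite measure $\nu=|\xi|^2|\hat v|^2d\xi$ satisfies, for $R=1/r\ge R_0$,
$$\nu\{|\xi|>R\}\le C_1\int\min\Big(\frac{|\xi|}R,\frac R{|\xi|}\Big)^2d\nu+O(R^{-\beta}).$$

*Step 3: summing over scales.* Take $0<\delta<\min(\beta,1/(2C_1))$ and $W_T(R)=\min(R,T)^\delta$. Integrate the last inequality against $W_T(R)\,dR/R$ over $(R_0,\infty)$. We have
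$$\int_{R_0}^\infty 1_{\{R<|\xi|\}}W_T\frac{dR}R\ge\frac{W_T(|\xi|)-R_0^\delta}\delta,\qquad \int_0^\infty\min\Big(\frac{|\xi|}R,\frac R{|\xi|}\Big)^2W_T\frac{dR}R\le2W_T(|\xi|).$$
Thus $(\delta^{-1}-2C_1)\int W_T(|\xi|)\,d\nu$ is bounded independently of $T$. Letting $T\to\infty$ gives $\int|\xi|^\delta d\nu<\infty$. ∎

The next criterion combines Lemma 2.2 with the blow-up argument of [EKT].

**Lemma 2.6.** If $\sum_jE(x_0,r_j)^{1/2}<\infty$ and $\sum_jr_jb_j<\infty$ at $x_0$, then $x_0\notin\Sigma$.

*Proof.* The means $(Du)_{x_0,r}$ converge to some $P_0$, and $m_j$ is bounded. By Lemma 2.2, $(u)_{x_0,r}\to z_0\in K$. Fix a closed ball $K'\subset K$ centred at $z_0$. Call $B_r(x)\Subset U$ *admissible* if $(u)_{x,r}\in K'$ and $|(Du)_{x,r}-P_0|\le1$. Put $\tilde E(x,r)=E(x,r)+r^{\beta/2}$.

We claim that for some $\tau\in(0,\frac18)$ and $\varepsilon>0$, every admissible ball satisfies
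$$\tilde E(x,r)\le\varepsilon\ \Longrightarrow\ \tilde E(x,\tau r)\le\tfrac12\tilde E(x,r).\tag{6}$$

Fix $\tau$, and consider admissible balls $B_{\varrho_i}(x_i)$ with $\lambda_i^2=\tilde E(x_i,\varrho_i)\to0$. Let $z_i$ and $P_i$ be the means of $u$ and $Du$ on them. Along a subsequence, $z_i\to z$, $P_i\to P$, and
$$v_i(y)=\frac{u(x_i+\varrho_iy)-z_i-\varrho_iP_iy}{\lambda_i\varrho_i}$$
converges to some $v$, weakly in $H^1(B_1)$ and strongly in $L^2$.

Take $\chi\in C_c^\infty(K)$ equal to $1$ on $K'$. For a test function $\varphi$, the variations $u\pm t\chi(u)\varphi$ give
$$\Big|\int\chi(u)F_P(u,Du)\cdot D\varphi\Big|\le C\int(1+|Du|^2)|\varphi| .$$
By (3), $|\chi(u)F_P(u,Du)-F_P(z_i,Du)|\le C(1+|Du|)|u-z_i|^{1/2}$. After rescaling, we get for each $\varphi\in C_c^\infty(B_1)$
$$\int_{B_1}\big(F_P(z_i,P_i+\lambda_iDv_i)-F_P(z_i,P_i)\big)\cdot D\varphi=O(\varrho_i^{1/2})=o(\lambda_i).$$
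Since $F_{PP}$ is bounded and continuous, $\operatorname{div}(F_{PP}(z,P)Dv)=0$. This system satisfies the Legendre–Hadamard condition. So the first-order Taylor polynomial $\ell$ of $v$ at $0$ satisfies $|v-\ell|\le C\tau^2$ on $B_{2\tau}$, with $C$ structural.

Apply (4) and (5) on $B_{2\tau\varrho_i}(x_i)$ with the affine map
$$w(x_i+\varrho_iy)=z_i+\varrho_iP_iy+\lambda_i\varrho_i\ell(y)$$
and the matrix $Dw$. For large $i$, $w$ stays in a fixed compact subset of $K$. Hence $f(w)-f(u)\le Df(w)\cdot(w-u)\le C|u-w|$. Hole filling and Lemma 2.3 give
$$E(x_i,\tau\varrho_i)\le C\lambda_i^2\tau^{-2}(|v_i-\ell|^2)_{0,2\tau}+O(\varrho_i^\beta),$$
with $C$ structural. Since $\varrho_i^\beta=o(\lambda_i^2)$,
$$\limsup_i\lambda_i^{-2}\tilde E(x_i,\tau\varrho_i)\le C\tau^2+\tau^{\beta/2}.$$
Choose $\tau$ to make this less than $\frac12$. Then (6) follows by contradiction.

At each step of an iteration of (6), the means of $u$ and $Du$ change by at most $C\tilde E^{1/2}$. So, for a small fixed $r$ and all $x$ near $x_0$, all the balls $B_{\tau^jr}(x)$ are admissible and $\tilde E(x,\tau^jr)\le2^{-j}\varepsilon$. Campanato's criterion finishes the proof. ∎

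**Proof of Theorem 1.** Let $V\Subset U$. By Lemma 2.5,
$$\Theta(y)=\int_V\frac{|Du(y)-Du(y')|^2}{|y-y'|^{n+\delta}}\,dy'$$
belongs to $L^1(V)$. For balls in $V$ we have $E(x,r)\le Cr^\delta(\Theta)_{x,r}$.

Let $n-\delta<s\le n$. By the density bound and Lemma 2.1, at $\mathcal H^s$-a.e. $x\in V$ we have $E(x,r)=O(r^{\delta+s-n})$ and $r_jb_j=O(r_j^{1+s-n})$. Lemma 2.6 applies at these points. Hence $\dim\Sigma\le n-\delta$.

Let $n-\frac23<s\le n$. The density bound for $|Du|^2$ and $|Df(u)|$ gives $r_jm_j(1+b_j)=O(r_j^{1-3(n-s)/2})$ at $\mathcal H^s$-a.e. point. By Lemma 2.2, $\mathcal H^s(\mathcal C)=0$. ∎

## 3. The uniformly convex case

Let $\Phi$ be the fundamental solution of $-\Delta$.

**Lemma 3.1.** Let $F_0$ be as in Theorem 2, or a quadratic form with $A(\omega)>0$ for all $\omega$. Then $u\in H^2_{loc}$, $Df(u)\in L^2_{loc}$, and
$$\operatorname{div}DF_0(Du)=Df(u)+Dh(u)\quad\text{a.e.},\tag{7}$$
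$$\Delta(f(u))\ge Df(u)\cdot\Delta u\quad\text{in distributions}.\tag{8}$$

*Proof.* For the $H^2$ estimate we use the variation of [EKT, Theorem 4.1]. Let $\partial^\varepsilon$ be a difference quotient, $\eta\in C_c^\infty(U)$, $v=\partial^\varepsilon u$ and $\psi=\partial^{-\varepsilon}(\eta^2v)$. For small $t>0$, $u+t\psi$ is pointwise a convex combination of $u$ and two of its translates. Therefore
$$f(u+t\psi)\le f(u)+t\,\partial^{-\varepsilon}(\eta^2\partial^\varepsilon f(u)).$$
The last term has integral zero, so minimality gives
$$\int\partial^\varepsilon(DF_0(Du))\cdot D(\eta^2v)\le C\int\eta^2|v|^2 .$$
The left side is at least $c\int|D(\eta v)|^2-C\int|D\eta|^2|v|^2$. In the uniformly convex case this follows from Young's inequality. In the quadratic case the left side equals $2\int F_0(D(\eta v))-F_0(v\otimes D\eta)$, and Plancherel's theorem applies. Hence $u\in H^2_{loc}$.

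The variations $u\pm t\chi(u)\varphi$, with $\chi\in C_c^\infty(K)$, now show that (7) holds a.e. after multiplication by $\chi(u)$. Since $u\in K$ a.e., (7) follows. In particular $Df(u)\in L^2_{loc}$.

Finally, convexity gives
$$f(u(x\pm\varepsilon e_j))-f(u(x))\ge Df(u(x))\cdot(u(x\pm\varepsilon e_j)-u(x)).$$
Sum over both signs and all $j$, divide by $\varepsilon^2$, and let $\varepsilon\to0$. The right side converges in $L^1_{loc}$, which proves (8). ∎

**Proof of Theorem 2.** Let $n-2<s\le n$. At $\mathcal H^s$-a.e. point, $(|D^2u|^2+|Df(u)|^2)_{x,r}=O(r^{s-n})$. Poincaré's inequality and Lemma 2.6 show that such points are regular. Hence $\dim\Sigma\le n-2$.

*The contact set.* Put $S=DF_0(Du)$ and $P=Du$. Then
$$\operatorname{div}S\cdot\Delta u=\sum_j\partial_jS\cdot\partial_jP+J\ge\gamma|D^2u|^2+J,\qquad J=\sum_{\alpha,i,j}\big(\partial_iS^\alpha_i\,\partial_jP^\alpha_j-\partial_jS^\alpha_i\,\partial_iP^\alpha_j\big).$$
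By (7) and (8), $\Delta f(u)\ge J-C$.

Fix a ball $B\Subset U$, and cut off $S$ and $P$ outside $B$ in the definition of $J$. Then $J$ is a sum of $2\times2$ Jacobians of compactly supported $H^1$ functions. Such Jacobians lie in the Hardy space [CLMS], so $|\int J\phi|\le C\|\phi\|_{BMO}$ for locally bounded $\phi$. The function $f(u)+\Phi*J+C|x|^2$ is subharmonic in $B$. Consequently
$$f(u)\le C-\Phi*J\quad\text{a.e. in }\tfrac12B .$$

Suppose $\mathcal H^{n-2}(\mathcal C\cap\frac14B)>0$. Frostman's lemma gives a nonzero measure $\mu$, compactly supported in this Borel set, with $\mu(B_\varrho(x))\le\varrho^{n-2}$ for all balls. For $n=2$ take a point mass. Splitting $\mu$ into dyadic annuli gives $\int_{B_\varrho(x)}|D\Phi*\mu|\le C\varrho^{n-1}$. By Poincaré's inequality, $\Phi*\mu\in BMO$.

Put $\mu_r=\mu*1_{B_r}/|B_r|$. For small $r$, Jensen's inequality gives
$$\int f((u)_{x,r})\,d\mu(x)\le\int f(u)\,\mu_r\le C-\int J\,(\Phi*\mu_r)\le C',$$
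with $C'$ independent of $r$. But $f((u)_{x,r})\to\infty$ on $\mathcal C$, which contradicts Fatou's lemma. Thus $\mathcal H^{n-2}(\mathcal C)=0$.

*Dimensions two and three.* Here $u$ is continuous, so $U\setminus\mathcal C$ is open and the right side $g$ of (7) is locally bounded there. Each $v=\partial_ju$ solves $\operatorname{div}(D^2F_0(Du)Dv)=\partial_jg$. Meyers' higher integrability theorem [G, Ch. V] gives $D^2u\in L^q_{loc}(U\setminus\mathcal C)$ for some $q>2$.

By the density bound, $E(x,r)=O(r^{2-4/q})$ at $\mathcal H^{n-2}$-a.e. $x\notin\mathcal C$. Lemma 2.6 gives $\mathcal H^{n-2}(\Sigma)=0$. For $n=2$ this means $\Sigma=\emptyset$. ∎

## 4. Full regularity

We use the following formula [SW, Theorem IV.4.1]. If $Y$ is a spherical harmonic of degree $l$ and $0<\operatorname{Re}s<n$, the unitary Fourier transform satisfies
$$\mathcal F\big(|x|^{-s}Y(\tfrac x{|x|})\big)=c_l(s)\,|\xi|^{s-n}Y(\tfrac\xi{|\xi|}),\qquad c_l(s)=(-i)^l\,2^{\frac n2-s}\,\frac{\Gamma(\frac{l+n-s}2)}{\Gamma(\frac{l+s}2)} .\tag{9}$$

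Weighted estimates of the following kind are familiar from the work of Maz'ya (see [LM]) and Koshelev [K]. We will combine this one with (8) to bound $f(u)$ itself.

**Lemma 4.1.** Under the hypotheses of Theorem 3, there is $c>0$ such that
$$\int|x|^{2-n}\,Lv\cdot\Delta v\ge c\int|x|^{2-n}|\Delta v|^2\qquad\text{for all }v\in C_c^\infty(\mathbb R^n;\mathbb R^k).$$

*Proof.* For a Schwartz function $g$ and $\tau\in\mathbb R$, define functions on the unit sphere by
$$M_\tau g(\omega)=\int_0^\infty g(r\omega)\,r^{i\tau}dr,\qquad \tilde M_\tau g(\omega)=\int_0^\infty\hat g(r\omega)\,r^{n-2-i\tau}dr .$$
Plancherel's theorem in the variable $\log r$ gives
$$\int|x|^{2-n}g_1\cdot\overline{g_2}=\frac1{2\pi}\int_{\mathbb R}\langle M_\tau g_1,M_\tau g_2\rangle_{L^2(S^{n-1})}\,d\tau .$$
It therefore suffices to prove the corresponding inequality for each $\tau$.

Let a subscript $l$ denote the projection onto spherical harmonics of degree $l$. Put $c_l=c_l(n-1-i\tau)$. Pairing $g$ with $|x|^{1-n+i\tau}Y(x/|x|)$ and using (9) gives
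$$(M_\tau g)_l=(-1)^lc_l\,(\tilde M_\tau g)_l,\qquad q_l:=\Big|\frac{c_{l+2}}{c_l}\Big|=\frac{|l+1+i\tau|}{|l+n-1-i\tau|}\in\Big[\frac1{n-1},1\Big].$$
Also $\tilde M_\tau(Lv)=A\,\tilde M_\tau(\Delta v)$.

Write $A=\frac{\lambda_++\lambda_-}2I+B$, so that $\|B\|\le\frac{\lambda_+-\lambda_-}2$. The entries of $B$ are even polynomials of degree at most two. So multiplication by $B$ couples degree $l$ only to degrees $l$ and $l\pm2$. Put
$$X_l=|c_l|(\tilde M_\tau\Delta v)_l,\quad X=\sum_lX_l,\quad d=\sum_l\langle BX_l,X_l\rangle,\quad e_l=2\operatorname{Re}\langle BX_{l+2},X_l\rangle .$$
Then $\|X\|=\|M_\tau\Delta v\|$ and
$$\operatorname{Re}\langle M_\tau Lv,M_\tau\Delta v\rangle=\frac{\lambda_++\lambda_-}2\|X\|^2+d+\sum_l\frac{q_l+q_l^{-1}}2\,e_l .$$

Choose signs $\epsilon_l=\pm1$ recursively so that every $\epsilon_l\epsilon_{l+2}e_l$ has the sign of $d$ (nonnegative if $d=0$). Testing $B$ on $\sum\epsilon_lX_l$ gives
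$$|d|+\sum_l|e_l|\le\|B\|\,\|X\|^2 .$$
Since $1\le\frac12(q_l+q_l^{-1})\le\kappa:=\frac12\big(n-1+\frac1{n-1}\big)$, the required inequality holds with
$$c=\frac{\lambda_++\lambda_-}2-\kappa\,\frac{\lambda_+-\lambda_-}2 .$$
This is positive exactly when $\lambda_+/\lambda_-<\frac{\kappa+1}{\kappa-1}=\frac{n^2}{(n-2)^2}$. ∎

**Proof of Theorem 3.** Fix a ball $B\Subset U$. Let $v=\eta u\in H^2(\mathbb R^n)$, where $\eta\in C_c^\infty(U)$ equals $1$ on $B$. Put
$$H=Lv\cdot\Delta v-c|\Delta v|^2 .$$
For smooth $v$, the translates of Lemma 4.1 say that $\Phi*H\ge0$ everywhere. Under approximation of $v$ in $H^2$, $H$ converges in $L^1$ and $\Phi*H$ converges in $L^1_{loc}$. So $\Phi*H\ge0$ a.e. for our $v$.

By (7), (8) and Young's inequality, in $B$ we have
$$\Delta f(u)\ge(Lv-Dh(u))\cdot\Delta v\ge H-C.$$
Thus $f(u)+\Phi*H+C|x|^2$ is subharmonic in $B$, and hence locally bounded above. Since $\Phi*H\ge0$, the function $f(u)$ is locally bounded.

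By (H1), $u$ stays locally in a compact subset of $K$. Linear $W^{2,q}$ and Schauder estimates applied to (7) give $u\in C^\infty$. ∎

## 5. Proof of Theorem 4

Dividing the energy by $L_1$, we may assume $L_1=1$. Then $A(\omega)Q\cdot Q=|Q|^2+a|Q\omega|^2$. With $q=Q\omega-(\omega\cdot Q\omega)\omega$, define orthogonal projections
$$\Pi_0Q=\tfrac32(\omega\cdot Q\omega)(\omega\otimes\omega-\tfrac13I),\qquad \Pi_1Q=\omega\otimes q+q\otimes\omega,\qquad \Pi_2=I-\Pi_0-\Pi_1 .$$
Then
$$A=(1+\tfrac23a)\Pi_0+(1+\tfrac12a)\Pi_1+\Pi_2 .$$

**(a)** For $n=3$, condition (2) reads $\frac19<1+\frac23a<9$, that is, $-\frac43<a<12$. Apply Theorem 3.

**(b)** Up to a null Lagrangian, $F_0$ equals the positive definite form $\frac12(|DQ|^2+a|\operatorname{div}Q|^2)$. So $Q$ is continuous by Lemma 3.1, and $\mathcal H^1(\Sigma)=0$ by Theorem 2. Linear regularity for (7) gives $\Sigma=\{Q\in\partial K\}$. It remains to exclude a point, say $0$, at which $z=Q(0)$ has $-\frac13$ as a *simple* eigenvalue.

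Let $e$ be a unit eigenvector for this eigenvalue. The boundary $\partial K$ is smooth near $z$, with inner unit normal $N=\sqrt{3/2}\,(e\otimes e-\frac13I)$ at $z$. Let $\eta\ge0$ be a cutoff equal to $1$ near $0$. Put
$$v=\eta(Q-z),\qquad w=N\cdot v,\qquad g=-Lv\in L^2.$$
Then $w\ge0=w(0)$, and
$$\Psi(x):=(-\Delta)^{1/2}w(x)=\int\mathcal K(x-y)\cdot g(y)\,dy,$$
where $\mathcal K$ is the kernel of the multiplier $|\xi|^{-1}A(\xi/|\xi|)^{-1}N$. On the sphere, $A^{-1}N$ is an even polynomial of degree at most four. By (9), $|\mathcal K|\le C|x|^{-2}$. In the same way, $|Dv|\le C|x|^{-2}*|g|$.

*Step 1: positivity of the kernel.* Put $\mu_0=(1+\frac23a)^{-1}$ and $\mu_1=(1+\frac12a)^{-1}$, so that $0<\mu_0\le\mu_1\le1$. Let $P_l$ be the Legendre polynomials and $t=\omega\cdot e$. Then $|\Pi_0N|^2=P_2(t)^2$ and $|\Pi_2N|^2=\frac34(1-t^2)^2$. Hence
$$N\cdot A^{-1}N=\mu_0+(\mu_1-\mu_0)\big(\tfrac45-\tfrac27P_2-\tfrac{18}{35}P_4\big)+(1-\mu_1)\big(\tfrac25-\tfrac47P_2+\tfrac6{35}P_4\big).$$
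Formula (9), with $n=3$ and $s=1$, multiplies the degrees $0,2,4$ by $1,-2,\frac83$, up to a common positive factor. With $t=x\cdot e/|x|$, this gives
$$N\cdot\mathcal K(x)=\frac{c}{|x|^2}\Big(\mu_0+6(\mu_1-\mu_0)\,t^2(1-t^2)+2(1-\mu_1)\,t^4\Big)\ge\frac{c\mu_0}{|x|^2}.$$

*Step 2: the direction of $g$.* If $K\ni z_i\to z$, then for every $y\in K$,
$$Df(z_i)\cdot(z_i-y)\ge f(z_i)-f(y)\to\infty.$$
So $|Df(z_i)|\to\infty$, and every limit of $-Df(z_i)/|Df(z_i)|$ is an inner normal at $z$, hence equals $N$.

By (7), $g=-Df(Q)-Dh(Q)$ near $0$. Thus $g/|g|$ is as close to $N$ as we like a.e. in a small ball $B_\varrho$. By Step 1,
$$\Psi(x)\ge c\int_{B_\varrho}\frac{|g(y)|}{|x-y|^2}\,dy-C\qquad\text{for a.e. }x\in B_{\varrho/2}.\tag{10}$$

*Step 3: the contradiction.* Let $p_t$ be the Poisson kernel. The function $t\mapsto(p_t*w)(0)$ is nonnegative, tends to $0$ as $t\downarrow0$, and has derivative $-(p_t*\Psi)(0)$. So $(p_{t_i}*\Psi)(0)\le0$ along a sequence $t_i\downarrow0$.

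Since $\Psi\in L^2$, the contribution of $|x|>\varrho/2$ to this convolution tends to zero. By (10) and Fatou's lemma,
$$\int|g(y)|\,|y|^{-2}dy<\infty .$$
This gives $\sum r_jb_j<\infty$ at $0$. It also shows that $m_j$ is bounded, because $|Dv|\le C|x|^{-2}*|g|$ and $(|\cdot-y|^{-2})_{0,r}\le C|y|^{-2}$. Lemma 2.2 yields $z\in K$, a contradiction. ∎

## 6. Proof of Theorem 5

As in [SY], we look for a rotation-equivariant homogeneous map. An orthogonal basis of real spherical harmonics of degree $l$, suitably normalized, gives a map $Y_l:S^2\to\mathbb R^{2l+1}$ with $Y_l(\omega)\cdot Y_l(\theta)=P_l(\omega\cdot\theta)$. Take $Y_0=1$, and define
$$u(r\omega)=r\,\big(Y_0,Y_2(\omega),Y_4(\omega)\big)\in\mathbb R^{15}.$$
We write points of $\mathbb R^{15}$ as $z=(z_0,z_2,z_4)$.

**The potential.** Put
$$\phi(t)=1+(1-t^2)^2=\sum_{l=0,2,4}\phi_lP_l(t),\qquad(\phi_0,\phi_2,\phi_4)=\big(\tfrac{23}{15},-\tfrac{16}{21},\tfrac8{35}\big),$$
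and $p(\theta)=(\phi_lY_l(\theta))_{l=0,2,4}$. Define
$$T=\{z:z\cdot p(\theta)>0\text{ for all }\theta\in S^2\},\qquad K=T\cap\{z_0<2\}.$$
For $z\in T$, the positive function $z\cdot p$ has $L^1$ norm $4\pi\phi_0z_0$. The linear map $z\mapsto z\cdot p$ is injective, so $|z|\le Cz_0$ on $T$. Thus $K$ is bounded, open and convex. Since $u(r\omega)\cdot p(\theta)=r\phi(\omega\cdot\theta)$, we have $u(x)\in K$ for $0<|x|\le1$, while $u(0)=0\in\partial K$.

For an integer $N\ge3$, define on $T$
$$f_N(z)=\frac1N\log\int_{S^2}(z\cdot p(\theta))^{-N}d\theta .$$
Let $\langle\cdot\rangle$ denote the mean with weight $(z\cdot p)^{-N}$, and put $X=(y\cdot p)/(z\cdot p)$. Then
$$Df_N\cdot y=-\langle X\rangle,\qquad D^2f_N(y,y)=(N+1)\langle X^2\rangle-N\langle X\rangle^2\ge(Df_N\cdot y)^2 .$$
The number $m=\min_\theta z\cdot p(\theta)$ is a constant multiple of $\operatorname{dist}(z,\partial T)$. For $z\in K$, we have $z\cdot p\le2m$ on a set of area at least $cm^2$. So
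$$(1-\tfrac2N)\log\tfrac1m-C\le f_N(z)\le\log\tfrac1m+C .$$

Let $b$ vanish on $(-\infty,1]$ and satisfy $b''(t)=\chi(t)(2-t)^{-2}$ for $t<2$. Here $0\le\chi\le1$ is smooth, $\chi=0$ for $t\le1$, and $\chi=1$ for $t\ge\frac32$. Then $(b')^2\le b''+4$, and $b$ blows up logarithmically at $2$. For a suitable constant $C$,
$$f(z)=f_N(z)+b(z_0)+C\qquad(z\in K)$$
satisfies (H1), (1) and the stated logarithmic bounds.

By the Funk–Hecke formula, for $0<r\le1$,
$$Df(u(r\omega))=\frac1r\big(d_lY_l(\omega)\big)_{l=0,2,4},\qquad d_l=-\phi_l\,\frac{\int_{-1}^1P_l\,\phi^{-N-1}dt}{\int_{-1}^1\phi^{-N}dt}.$$
The function $\phi$ attains its minimum $1$ only at $\pm1$, so $d_l\to-\phi_l$ as $N\to\infty$. Since $2\phi_0-16\phi_2-128\phi_4=-14$, we can fix $N$ with
$$\Xi:=2d_0-16d_2-128d_4>0 .\tag{11}$$

**The stress.** Let $\nabla_S$ be the gradient on $S^2$. Define matrix fields
$$Z_l^-=l\,Y_l\otimes\omega+\nabla_SY_l,\qquad Z_l^+=(l+1)Y_l\otimes\omega-\nabla_SY_l .$$
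We regard them as $15\times3$ matrices supported in the block of rows belonging to $Y_l$, and omit $Z_0^-=0$. They are the restrictions to $S^2$ of $D(r^lY_l)$ and $-D(r^{-l-1}Y_l)$. So the entries of $Z_l^\pm$ are spherical harmonics of degree $l\pm1$.

Extend them homogeneously of degree zero. Using $|Y_l|=1$, $|\nabla_SY_l|^2=l(l+1)$ and $\Delta_SY_l=-l(l+1)Y_l$, we find
$$Du=\sum_l\frac{(l+2)Z_l^--(l-1)Z_l^+}{2l+1},\qquad Du\cdot Z_l^-=l(l+2),\qquad Du\cdot Z_l^+=1-l^2,$$
$$r\operatorname{div}Z_l^-=-l(l-1)Y_l,\qquad r\operatorname{div}Z_l^+=(l+1)(l+2)Y_l .$$
Thus $\sigma=\sum s_l^\pm Z_l^\pm$ satisfies $\operatorname{div}\sigma=Df(u)$ in $B_1\setminus\{0\}$ if
$$d_0=2s_0^+,\qquad d_2=-2s_2^-+12s_2^+,\qquad d_4=-12s_4^-+30s_4^+ .\tag{12}$$
The pointwise inner products of the parts of $\sigma$ and $Du$ of degrees $1,3,5$ are
$$e_1=s_0^++8s_2^-,\qquad e_3=-3s_2^++24s_4^-,\qquad e_5=-15s_4^+ .$$
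Under (12), we have $4e_1+64e_3+256e_5=\Xi$. Choose $s_0^+,s_2^-,s_2^+,s_4^-,s_4^+$ successively so that (12) holds and $e_1=e_3=\Xi/324$. Then $e_5=\Xi/324$ as well. By (11), all three are positive.

**The quadratic form.** Let $Z,Z'$ be two of the five fields. The kernel $Z(\omega)\cdot Z'(\theta)$ is rotation invariant and is a spherical harmonic in each variable. So it vanishes when the degrees differ, and it is a multiple of $P_m(\omega\cdot\theta)$ when both degrees equal $m$. It also vanishes when the fields lie in different blocks.

Hence the spaces $V_l^\pm=\operatorname{span}_\omega Z_l^\pm(\omega)$ are mutually orthogonal. Moreover, each $V_l^\pm$ has a linear isometry onto $\mathbb R^{2m+1}$, $m=l\pm1$, that takes $Z_l^\pm(\omega)$ to $|Z_l^\pm|\,Y_m(\omega)$.

Through these isometries, identify
$$V_0^+\oplus V_2^-=\mathbb R^2\otimes\mathbb R^3,\qquad V_2^+\oplus V_4^-=\mathbb R^2\otimes\mathbb R^7,\qquad V_4^+=\mathbb R\otimes\mathbb R^{11}.$$
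The degree $m$ parts of $Du$ and $\sigma$ become $\alpha_m\otimes Y_m(\omega)$ and $\beta_m\otimes Y_m(\omega)$, where the constant vectors satisfy $\alpha_m\cdot\beta_m=e_m>0$. The matrix
$$S_m=\frac{\beta_m\otimes\beta_m}{e_m}+I-\frac{\alpha_m\otimes\alpha_m}{|\alpha_m|^2}$$
is symmetric and positive definite, and $S_m\alpha_m=\beta_m$.

Let $\mathbb A$ act as $S_m\otimes I$ on these three spaces and as the identity on their orthogonal complement. Then $F(P)=\frac12\mathbb AP\cdot P$ is positive definite, and $\mathbb ADu=\sigma$.

**Minimality.** Since $\sigma$ is bounded, $\operatorname{div}\sigma=Df(u)$ holds in distributions on all of $B_1$. Also $Df(u)=O(1/r)$ lies in $L^2(B_1)$, and $f(u)=C-\log r$ is integrable. For $v\in u+H^1_0(B_1)$, convexity of $f$ gives
$$I[v]-I[u]\ge\int F(Dv-Du)+\sigma\cdot D(v-u)+Df(u)\cdot(v-u)=\int F(Dv-Du).$$
So $u$ is the unique minimizer for its boundary values, which are smooth and lie in $K$. Its first component is $|x|$, and $\Sigma=\mathcal C=\{0\}$.

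For $n>3$, add $\frac12\sum_{i>3}|\partial_iv|^2$ to the energy density. The same inequality shows that $u(x_1,x_2,x_3)$ is a local minimizer on $B_1\times\mathbb R^{n-3}$. Its singular set is $\{0\}\times\mathbb R^{n-3}$. ∎

## References

[BM] J. M. Ball, A. Majumdar, *Nematic liquid crystals: from Maier–Saupe to a continuum theory*, Mol. Cryst. Liq. Cryst. 525 (2010).

[BP] P. Bauman, D. Phillips, *Regularity of minimizers for a general class of constrained energies in two-dimensional domains with applications to liquid crystals*, arXiv:2111.08107.

[CLMS] R. Coifman, P.-L. Lions, Y. Meyer, S. Semmes, *Compensated compactness and Hardy spaces*, J. Math. Pures Appl. 72 (1993).

[DKMS] C. De Filippis, J. Kristensen, G. Mingione, A. Strong, *The singular set of minima of multiple integrals*, arXiv:2609.11546.

[E] L. C. Evans, *Quasiconvexity and partial regularity in the calculus of variations*, Arch. Rational Mech. Anal. 95 (1986).

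[EKT] L. C. Evans, O. Kneuss, H. Tran, *Partial regularity for minimizers of singular energy functionals, with application to liquid crystal models*, Trans. Amer. Math. Soc. 368 (2016), 3389–3413.

[G] M. Giaquinta, *Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems*, Princeton, 1983.

[GT] Z. Geng, J. Tong, *Regularity of minimizers of a tensor-valued variational obstacle problem in three dimensions*, arXiv:1908.10889.

[K] A. Koshelev, *Regularity Problem for Quasilinear Elliptic and Parabolic Systems*, Lecture Notes in Math. 1614, Springer, 1995.

[KM] J. Kristensen, G. Mingione, *The singular set of Lipschitzian minima of multiple integrals*, Arch. Ration. Mech. Anal. 184 (2007).

[LM] G. Luo, V. G. Maz'ya, *Pointwise inequalities for elliptic boundary value problems*, arXiv:1505.02339.

[LX] Y. Liu, X. Xu, *Contact set of solutions to gradient flow of Landau–de Gennes energy with a singular entropy potential*, arXiv:2607.26354.

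[M] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge, 1995.

[SW] E. M. Stein, G. Weiss, *Introduction to Fourier Analysis on Euclidean Spaces*, Princeton, 1971.

[SY] V. Šverák, X. Yan, *A singular minimizer of a smooth strongly convex functional in three dimensions*, Calc. Var. Partial Differential Equations 10 (2000).
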